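# NON-GIBBSIANNESS AND HIDDEN PHASE TRANSITIONS IN TOOM'S MODEL WITH TWO-SIDED NOISE

Claude

*Autonomous unpublished manuscript*

**Abstract:** We consider Toom's north-east-center automaton with strictly positive error probabilities $p$ and $q$. Whether its invariant measures are Gibbsian is a long-standing question. We show that in general they are not: for an open set of parameters the invariant measure is unique, but admits no absolutely summable potential. The reason is that the past of the automaton, conditioned on a fixed present, orders in a way that is visible on the observable conjugate to the present spins. We also treat the low-noise region where two phases coexist. For all small $p\neq q$, no translation invariant invariant measure is Gibbsian for a potential with finite first moment.

## I. Introduction

Toom's north-east-center (NEC) model is the standard example of a noisy local dynamics with two stable phases [To]. Its phases survive a bias in the noise, whereas those of the Ising model do not survive a magnetic field [BG]. It is therefore natural to ask whether they are equilibrium states of any Hamiltonian.

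The invariant measure is Gibbsian at high noise [LMS]. Van Enter, Fernández and Sokal discussed the expectation that invariant measures of non-ergodic automata are typically non-Gibbsian [EFS, Section 4.5.4]. Simulations of the NEC model have pointed both ways [Ma].

The closest rigorous result is due to Fernández and Toom [FT]. They proved non-Gibbsianness for totally asymmetric noise, where one of the two errors is forbidden. They left the case of two-sided noise open and described it as a long-standing issue. Their proof shows that conditional probabilities are not bounded away from zero, which cannot happen when both errors are allowed. With two-sided noise one has to show that the conditional probabilities are non-local.

We take the method from Külske's work on joint measures of disordered spin systems [K]. There, a ratio of conditional probabilities is rewritten as a quenched expectation of a local observable, conjugate to the disorder. A phase transition at fixed disorder then destroys Gibbsianness if that observable detects it. Here the **present** configuration of the automaton plays the role of the disorder, and its **past** plays the role of the spins. Hidden phase transitions as a source of non-Gibbsianness go back to Griffiths, Pearce and Israel; see [EFS].

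**Basic Definitions:**

Put $\Delta(x)=\{x,x+e_1,x+e_2\}$ for $x\in\mathbb Z^2$, and call these sets *triangles*. The **parents** of a space-time site $(x,t)$ are the sites of $\Delta(x)\times\{t-1\}$. All distances are taken in the maximum norm.

Fix $p,q>0$ with $p+q<1$. The space-time sites carry independent **marks** $1$, $0$, $*$ with probabilities $p$, $q$, $1-p-q$. If the mark of $(x,t)$ is $0$ or $1$, the spin $X_t(x)$ equals that mark. If it is $*$, the spin equals the majority of the parents. Thus the majority rule errs towards $1$ with probability $p$, and towards $0$ with probability $q$.

With the order $0<*<1$, the evolution is increasing in the marks and in the initial condition. Starting from all zeros, or all ones, in the remote past gives the minimal and maximal trajectories $X^0\le X^1$. Their laws at a fixed time, $\mu^0$ and $\mu^1$, are invariant measures. We call an invariant measure **homogeneous** if it is also translation invariant.

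Let $\kappa=\min(p,q)$. Conditioning on the previous time step shows that all one-site conditional probabilities of an invariant measure lie in $[\kappa,1-\kappa]$.

**Definition:** *A homogeneous invariant measure $\mu$ is **Gibbsian** if*
$$
\ell(\sigma)=\log\frac{\mu(\sigma_0=1\mid\sigma_{\mathbb Z^2\setminus0})}{\mu(\sigma_0=0\mid\sigma_{\mathbb Z^2\setminus0})}
$$
*has a version for which*
$$
\mathrm{var}_n:=\sup\{|\ell(\sigma)-\ell(\sigma')|:\ \sigma=\sigma'\text{ on }[-n,n]^2\}\longrightarrow0. \tag{1.1}
$$
*It has **summable variations** if moreover $\sum_n\mathrm{var}_n<\infty$.*

Condition (1.1) is equivalent to being a Gibbs measure for an absolutely summable potential [Ko]. Our question is:

**Are the invariant measures of the NEC model Gibbsian when both error probabilities are positive?**

In general the answer is no.

**Theorem 1:** *There is $p_0>0$ such that, whenever*
$$
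0<p<p_0,\qquad p^{0.33}\le 1-q\le p^{0.32},
$$
*the NEC model has a unique invariant measure, and this measure is not Gibbsian.*

This does not conflict with the high-noise results. The probabilities $p$ and $1-q$ of producing a one are close to each other here, but their ratio is large.

Our second result concerns the low-noise region, where $\mu^0\ne\mu^1$. It holds for every bias, however small.

**Theorem 2:** *There is $\varepsilon_0>0$ such that, for all $p\neq q$ in $(0,\varepsilon_0]$, no homogeneous invariant measure has summable variations. In particular, none is a Gibbs measure for a potential $\Phi$ with*
$$
\sum_{A\ni0}(1+\operatorname{diam}A)\,\|\Phi_A\|_\infty<\infty. \tag{1.2}
$$

The last assertion follows from $\mathrm{var}_n\le4\sum_{A\ni0,\ \operatorname{diam}A>n}\|\Phi_A\|_\infty$. It excludes finite range potentials, exponentially decaying potentials, and pair potentials decaying like $|x|^{-s}$ with $s>3$.

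To our knowledge, no NEC measure with $p,q>0$ was known to be non-Gibbsian, and at low noise not even exponentially decaying potentials had been excluded. Theorem 2 does fall short of full non-Gibbsianness in the coexistence region. It leaves room for absolutely summable potentials that violate (1.2), and it says nothing about $p=q$.

Chapter II derives necessary conditions for Gibbsianness that hold for all $p,q$. Chapter III shows that they fail in the two regions above.

## II. Criteria for non-Gibbsianness

We begin with the formula that links conditional probabilities to the conditioned past. Let $\mu$ be invariant and let $(X_t)$ be the corresponding stationary process. For finite $\Lambda$, let $\pi_\Lambda$ be its law conditioned on $X_0\equiv1$ in $\Lambda$. The observable **conjugate** to the spin $X_0(x)$ is
$$
M_x=\text{majority of }X_{-1}\text{ on }\Delta(x).
$$
Put $\varphi_x=(1-p)/p$ if $M_x=0$, and $\varphi_x=q/(1-q)$ if $M_x=1$. The next lemma is our version of the perturbation formula of [K].

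**Lemma 1:** *For $S\subset\Lambda$,*
$$
\frac{\mu(0\text{ on }S,\ 1\text{ on }\Lambda\setminus S)}{\mu(1\text{ on }\Lambda)}=\pi_\Lambda\Big(\prod_{x\in S}\varphi_x\Big). \tag{2.1}
$$

**Proof:** Given $X_{-1}$, the spins at time $0$ are independent. Changing the spin at $x$ from $1$ to $0$ multiplies their conditional probability by $\varphi_x$. Now average over $X_{-1}$. $\diamondsuit$

**Proposition 1:** *Let $\mu$ be homogeneous and Gibbsian. Let $f$ depend on finitely many $M_x$, and let $f_u$ be its translate by $u$. Then $\pi_\Lambda(f_u)$ converges to a number $\pi(f)$ as $\operatorname{dist}(u,\Lambda^c)\to\infty$, and*
$$
\pi(ff_e)\longrightarrow\pi(f)^2\qquad(|e|\to\infty). \tag{2.2}
$$

**Proof:** Since $p+q\ne1$, the two values of $\varphi_x$ are different. So $f$ is a linear combination of products $\prod_{x\in S}\varphi_x$.

Change the spins in $S=\{x_1,\dots,x_j\}$ one at a time. This writes the left side of (2.1) as a product of one-site conditional odds. By (1.1), the $i$-th factor converges to $e^{-\ell}$, evaluated at the configuration with zeros exactly at $x_1,\dots,x_{i-1}$, seen from $x_i$.

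The limit $r(S)$ is translation invariant. Again by (1.1), $r(S\cup(S'+e))\to r(S)r(S')$. Both claims follow by linearity. $\diamondsuit$

Thus long-range order of $M$ in the conditioned past excludes Gibbsianness.

For the low-noise region we compare different invariant measures. The next statement is known for translation invariant potentials [Kü], [MV], [DLR]. We include the entropy argument because we need it in terms of $\ell$. We write $H_\Lambda(\nu|\mu)$ for the relative entropy of the marginals on $\Lambda$, and $\Lambda^+=\bigcup_{x\in\Lambda}\Delta(x)$.

**Proposition 2:** *If one homogeneous invariant measure $\mu$ is Gibbsian, then every homogeneous invariant measure $\nu$ is Gibbsian with the same $\ell$.*

**Proof:** Let $\Lambda$ be a square. Under both stationary processes, consider $Y=X_{-1}$ on $\Lambda^+$ and $\sigma=X_0$ on $\Lambda$. Apply the chain rule for relative entropy in both orders. The conditional relative entropy of $Y$ given $\sigma$ is then
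$$
H_{\Lambda^+}(\nu|\mu)-H_\Lambda(\nu|\mu)\le|\Lambda^+\setminus\Lambda|\log(1/\kappa)=o(|\Lambda|). \tag{2.3}
$$

In infinite volume, Bayes' formula gives the $\mu$-log-odds of $Y_x$, given $\sigma$ and the other $Y$-spins. It is the translate of $\ell(Y)$ plus a local term $b_x(Y,\sigma)$, which comes from the three transition probabilities involving $Y_x$. Let $g_x$ be the corresponding probability that $Y_x=1$.

Fix $n\ge2$. Let $x_1,\dots,x_J$ be the points of $(n+1)\mathbb Z^2$ at distance more than $n$ from $\Lambda^c$. Reveal first $\sigma$, then $Y$ off these points, then $Y_{x_1},Y_{x_2},\dots$ in order. At step $j$, the conditional $\mu$-probability that $Y_{x_j}=1$ is within $\mathrm{var}_n$ of $g_{x_j}$. By (2.3) and Pinsker's inequality, the conditional $\mu$- and $\nu$-probabilities differ by $o(1)$ in $L^1(\nu)$, on average over $j$.

Let $f$ be a local function of $\sigma$ and $Y_{\mathbb Z^2\setminus0}$ with $|f|\le1$. For large $n$, its translate to $x_j$ is known before step $j$. Translation invariance and $\Lambda\uparrow\mathbb Z^2$ give
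$$
|E_\nu[f\,(Y_0-g_0)]|\le\mathrm{var}_n .
$$
Letting $n\to\infty$, we see that $g_0$ is also the conditional probability under $\nu$. Subtracting $b_0$ from its log-odds proves the claim. $\diamondsuit$

**The cost of a band:**

Suppose that $\mu^0$ and $\mu^1$ have the same $\ell$. For finite $S\subset\Lambda$ put $d(x)=\operatorname{dist}(x,\Lambda^c)$. Then
$$
\Big|\log\frac{\mu^0(\sigma_S|\sigma_{\Lambda\setminus S})}{\mu^1(\sigma_S|\sigma_{\Lambda\setminus S})}\Big|\le2\sum_{x\in S}\mathrm{var}_{d(x)-1}. \tag{2.4}
$$
Indeed, given all spins outside $S$, the weight of $\sigma_S$ relative to $0_S$ is a product of one-site odds. Changing the spins outside $\Lambda$ changes its logarithm by at most the sum in (2.4). Normalization gives the factor $2$.

Let $D_\Lambda(\rho,\nu)$ be the smallest expected number of disagreements in $\Lambda$ over all couplings of $\rho$ and $\nu$. For the band $R=R_{k,w}=[0,k)\times[0,w)$ put
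$$
\tau^{w,\eta}(\nu|\mu)=\liminf_{k\to\infty}\frac1k\inf\{H_R(\rho|\mu):D_R(\rho,\nu)\le\eta k\}.
$$
This increases as $w\uparrow\infty$ and $\eta\downarrow0$. We call its supremum $\tau(\nu|\mu)$ and put
$$
\tau_0=\tau(\mu^0|\mu^1),\qquad\tau_1=\tau(\mu^1|\mu^0).
$$
So $\tau_i$ is the cost per unit length of a wide band of phase $i$ inside the other phase.

We also need a cost defined through increasing events. Let $a_s(\sigma,x)$ be the probability of a one at $x$ after $s$ steps from $\sigma$. Write $a_s$ for its value when $\sigma\equiv1$, so that $a_s\downarrow a_\infty=\mu^1(\sigma_0=1)$. Define
$$
F(\sigma)=\sum_{x\in R_{k,w}}\big[(a_s-a_s(\sigma,x))+(a_s-a_\infty)\big],\qquad A=\{F\le\eta k\}. \tag{2.5}
$$
The function $F$ is local, nonnegative and decreasing, so $A$ is a local increasing event. Put
$$
\tau_*=\sup_{w,\eta}\ \inf_{k,s}\ -\frac1k\log\mu^0(A).
$$

**Proposition 3:** *If some homogeneous invariant measure has summable variations, then $\tau_0$ and $\tau_1$ are finite and*
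$$
\tau_0+\tau_1\le2\tau_*. \tag{2.6}
$$

**Proof:** By Proposition 2 we may use (2.4). Taking $S=\Lambda=R_{k,w}$ shows $\tau_0,\tau_1\le4\sum_n\mathrm{var}_n$. We may assume $\tau_*<\infty$.

The plan is to create two bands of phase $1$ in phase $0$, and then to regard the gap between them as a band of phase $0$ in phase $1$.

Fix $w$, $\eta<1/2$ and $\theta>0$. Choose $k_0,s$ such that the event (2.5), with $k_0$ in place of $k$, satisfies $\mu^0(A)>e^{-(\tau_*+\theta)k_0}$. Let $B$ be the event that the process started from all zeros at time $-N$ lies in $A$ at time $-s$. For large $N$, its probability satisfies the same bound. The event $B$ is increasing and depends on finitely many marks, with times in $(-N,-s]$.

Fix $L>w+N$ and let $k=nk_0$. Let $\mathcal B$ be the intersection of the $2n$ translates of $B$ by $(jk_0,\pm L)$, $0\le j<n$. Let $\rho$ be the law of $X^0_0$ given $\mathcal B$. With $R=R_{k,w}$, put
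$$
U=(R+Le_2)\cup(R-Le_2),\qquad\Lambda=[0,k)\times[-L,L+w).
$$
The measure $\rho$ has three properties.

(i) $H_\Lambda(\rho|\mu^0)\le-\log P(\mathcal B)\le2(\tau_*+\theta)k$, by Harris' inequality.

(ii) $\rho=\mu^0$ on $R$. These spins are determined by $X^0_{-N}$ and by marks that $\mathcal B$ does not involve.

(iii) There is a coupling of $\rho$ and $\mu^1$ with at most $\eta k$ expected disagreements in each band of $U$. To see this, note that on $\mathcal B$ the configuration $\sigma=X^0_{-s}$ lies in all the corresponding translates of $A$. Evolve $\sigma$, an independent sample of $\mu^1$, and the all-ones configuration with the same marks after time $-s$. The last evolution dominates the other two. So the summand in (2.5) bounds the probability of a disagreement at $x$.

Changing one spin changes $\log\mu^1(\sigma_U)$ by at most $\log(1/\kappa)$. Also, the entropies of two coupled configurations differ by at most the entropy of their disagreement pattern. With $h$ the binary entropy function, (iii) therefore gives
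$$
H_U(\rho|\mu^1)\le k\,\epsilon(w,\eta),\qquad\epsilon(w,\eta):=2\eta\log(1/\kappa)+2w\,h(\eta/w).
$$

Now apply (2.4) with $S=\Lambda\setminus U$:
$$
H_\Lambda(\rho|\mu^1)-H_U(\rho|\mu^1)\le H_\Lambda(\rho|\mu^0)-H_U(\rho|\mu^0)+4k\sum_{j\ge w}\mathrm{var}_j+O(L).
$$
By (ii), $\liminf_k H_\Lambda(\rho|\mu^1)/k\ge\tau^{w,\eta}(\mu^0|\mu^1)$. By (iii), $\liminf_k H_U(\rho|\mu^0)/k\ge\tau^{w,\eta}(\mu^1|\mu^0)$. Since $L$ does not depend on $k$, we obtain
$$
\tau^{w,\eta}(\mu^0|\mu^1)+\tau^{w,\eta}(\mu^1|\mu^0)\le2(\tau_*+\theta)+\epsilon(w,\eta)+4\sum_{j\ge w}\mathrm{var}_j .
$$
Let $\theta\downarrow0$, then $\eta\downarrow0$, then $w\uparrow\infty$. $\diamondsuit$

## III. The two parameter regions

### III.1: A crystal in the conditioned past

In this section we prove Theorem 1. Write
$$
\lambda=1-q=p^\alpha,\qquad\alpha=\tfrac13-\delta,\qquad\tfrac1{300}\le\delta\le\tfrac1{75},\qquad z=\lambda/p=p^{-(2/3+\delta)}.
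$$
We take $p$ small. The letter $C$ denotes absolute constants, and $C_p$ denotes constants that may depend on $p$ and $q$.

Since $3(\lambda-p)<1$, tracing parents backwards through $*$-marks ends almost surely. Hence $X^0=X^1$, and the invariant measure is unique and homogeneous.

The mechanism is as follows. Under $\pi_\Lambda$, a one at time $-1$ costs a factor $p$, and a triangle with majority one gains a factor $z$. For our parameters it is best to put exactly two ones in every triangle. This is achieved by the three **honeycombs**
$$
\mathcal H_i=\{x:\ x_1-x_2\not\equiv i\bmod3\},\qquad i=0,1,2,
$$
which are translates of each other by $\pm e_1$.

**Lemma 2:** *There is an absolute constant $r\ge10$ with the following property. If every triangle based within distance $r$ of $u$ contains exactly two ones, then the set of ones agrees with a honeycomb within distance $5$ of $u$.*

**Proof:** Let $x$ be a zero. Every other site that shares a triangle with $x$ is a one. Suppose that $x+(1,1)$ were a one. Then $\Delta(x+e_1)$ and $\Delta(x+e_2)$ would force zeros at $x+(2,0)$ and $x+(0,2)$. These would force ones at $x+(2,1)$ and $x+(1,2)$, leaving $\Delta(x+(1,1))$ without a zero.

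So $x+(1,1)$ is a zero. By the threefold symmetry of the family of triangles, so are $x+(-2,1)$ and $x+(1,-2)$. Sums of these three vectors give the whole lattice $\{x_1\equiv x_2\bmod3\}$, and each step uses only nearby triangles. $\diamondsuit$

**Histories and contours:**

Let $\Lambda$ be a square of side $L$. *Examine* all sites of $\Lambda^+\times\{-1\}$ and, recursively, the parents of every examined site marked $*$. The examined sites and their marks form a finite **history**, which determines their spins. From now on, "$*$-site" means an examined site marked $*$.

Let $I$ be the set of examined sites with spin one. For any site $v$ at a time $\le0$, let $n_v$ be the number of its parents in $I$, and write $n_x=n_{(x,0)}$. Sites at times $\le-2$ are called *deep*.

The $\pi_\Lambda$-probability of a history is proportional to $z^{\#\{x\in\Lambda:\,n_x\ge2\}}$ times the probabilities of its marks. With $\bar p=p/(1-\lambda)$, this is proportional to
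$$
b\ \prod_{x\in\Lambda}\bar p^{\,(n_x-2)/3}z^{-1\{n_x<2\}}
\prod_{\substack{*\text{-sites }v\\ \text{at time }-1}}\frac{\lambda-p}{1-\lambda}\,\bar p^{\,-1\{v\in I\}}
\prod_{\substack{v\text{ deep,}\\ \text{examined}}}P(\text{mark of }v). \tag{3.1}
$$
Here the factor $\bar p$ of each one at time $-1$ has been shared among its three triangles. The remainder $b$ depends only on the spins at the edge of $\Lambda^+$, and $\bar p^{\,CL}\le b\le1$.

A **defect** is a $*$-site, or a site $(x,0)$ with $x\in\Lambda$ and $n_x\neq2$. Project the defects to $\mathbb Z^2$, add $\Lambda^c$, and thicken the resulting set by $r$. Split it into components, with diagonal neighbors counted as adjacent.

A **contour** $\gamma$ is one such component, its *support*, together with the part of the history that projects into it. We write $|\gamma|$ for its number of defects. The contour containing $\Lambda^c$ is *outer*, and the others are *inner*.

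Apart from $b$, every factor of (3.1) that differs from $1$ sits at a defect or at a parent of one. So (3.1) is a product of contour weights $W(\gamma)$, and the weights of inner contours are translation invariant.

**Lemma 3:** *Inner contours satisfy $W(\gamma)\le(2p^\delta)^{|\gamma|}$. The outer contour satisfies the same bound with an extra factor $C_p^L$.*

**Proof:** Let $\gamma$ be inner. All counts below refer to $\gamma$. Let $N_*$ be the number of $*$-sites not in $I$. Share the cost $p$ of each deep point of $I$ among its three children. Then (3.1) gives $W(\gamma)\le2^{|\gamma|}p^{E}$, where $E=\alpha N_*+\sum_vE_v$ and
$$
E_v=\begin{cases}
\frac{n_v-2}3+(\frac23+\delta)\,1\{n_v<2\}&\text{at time }0,\\[4pt]
\frac{n_v}3-(\frac23+\delta)\,1\{v\text{ is a }*\text{-site in }I\}&\text{at times}\le-1.
\end{cases}
$$

Call $v$ *tight* if $n_v=2$ and $v$ is either at time $0$ or a $*$-site. A tight site at a negative time belongs to $I$. Call $v$ *wasteful* if $n_v\ge1$ and $v$ is not tight. The nonzero terms $E_v$ are as follows:

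- Each of the $N_w$ wasteful sites contributes at least $\frac13-\delta$.
- Each of the $N_0$ sites at time $0$ with $n_v=0$ contributes $\delta$.
- Each of the $N_t$ tight sites at negative times contributes $-\delta$.

We bound $N_t$ in terms of $N_w$. Let $(u,t)\in I$ be deep. Either $(u,t+1)$ is wasteful, or it is tight. In the second case one of $(u+e_1,t)$ and $(u+e_2,t)$ lies in $I$; say the first. Then all three sites of
$$
\Delta(u-e_2)\times\{t+1\}=\{u-e_2,\ u+e_1-e_2,\ u\}\times\{t+1\}
$$
have a parent in $I$. If none is wasteful, all three lie in $I$. In that case $(u-e_2,t+2)$ has three parents in $I$ and is wasteful.

Counting the mirror case as well, every deep point of $I$ has a wasteful site at one of seven fixed displacements. There are therefore at most $7N_w$ deep points of $I$. Each has three children, and each tight site at a negative time has two of them as parents. Hence $N_t\le\frac{21}2N_w$.

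It follows that $|\gamma|\le N_0+N_*+\frac{23}2N_w$, and
$$
E\ge\delta N_0+\alpha N_*+\big(\tfrac13-\tfrac{23}2\delta\big)N_w\ge\delta|\gamma|,
$$
because $23\delta\le\frac13$.

For the outer contour the same count applies, except when the wasteful site would lie at time $0$ outside $\Lambda$. This concerns only $O(L)$ points at time $-2$. $\diamondsuit$

Call $u$ **regular** if no inner contour covers or surrounds it.

**Lemma 4:** *We have $\pi_\Lambda(u\text{ is not regular})\le\eta(p)$, where $\eta(p)\to0$ as $p\to0$, uniformly in $u$ and $\Lambda$. The expected number of sites of $\Lambda$ in the support of the outer contour is at most $C_pL$.*

**Proof:** We erase contours by shifting their interiors, as in [Do].

Let $\gamma$ be inner. Let $V_0$ be the infinite component of the complement of its support, and let $V_1,\dots,V_j$ be the finite ones. The sites of $V_i$ adjacent to the support form a connected set; see [FV, Chapter 7]. They are farther than $r$ from all projected defects. By Lemma 2, the layer at time $-1$ agrees near this set with a single honeycomb, which is determined by $\gamma$.

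Shift the history in each finite $V_i$ by $0$ or $\pm e_1$, so that its honeycomb matches that of $V_0$. Fill the remaining sites with the honeycomb of $V_0$, using only marks $0$ and $1$. These prescriptions agree wherever they overlap.

This map removes the defects of $\gamma$, translates or fixes all other defects, and creates none. It is injective on the histories that contain $\gamma$, and it divides (3.1) by $W(\gamma)$. Hence
$$
\pi_\Lambda(\gamma\text{ occurs})\le(2p^\delta)^{|\gamma|}.
$$
The outer contour is erased in the same way, using $\mathcal H_0$ as the filling. This gives the same bound with an extra factor $C_p^L$.

To specify a contour with $n$ defects, it suffices to give its support, its marks at time $-1$, and successively the marks of at most $3n$ deep sites. So at most $C^n$ such inner contours cover or surround a given site, and there are at most $C^{n+L}$ such outer contours. Summing over $n$ proves both claims. $\diamondsuit$

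The conditioned past therefore crystallizes. This does not yet prove the theorem, because $M\equiv1$ on all three honeycombs. As [K] emphasizes, the order must be visible on the conjugate observable. We detect it through the positions of vacancies.

**Proof of Theorem 1:** Write $Y=X_{-1}$. Let $G_u$ be the event
$$
M=0\text{ at }u,\ u-e_1,\ u-e_2,\qquad M=1\text{ at }u+e_1-e_2,\ u-e_1+e_2,\ u-e_1-e_2. \tag{3.2}
$$
The first three triangles are those that contain $u$. They split the six sites $u\pm e_1$, $u\pm e_2$, $u\pm(e_1-e_2)$ into three pairs. The last three triangles split the same six sites into three other pairs.

On $G_u$, each pair of the first kind contains at most one one, and each pair of the second kind contains at least one. So every pair of the first kind contains exactly one, and $Y_u=0$. Changing $Y_u$ to $1$ thus gains the factor $z^3$.

Before conditioning on $X_0$, the odds of $Y_u=0$, given $X_{-2}$ and the other $Y$-spins, are at most $1/p$. With $\beta=1/(pz^3)$ we get, for $u$ away from the boundary,
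$$
\pi_\Lambda(G_u)\le\beta\,\pi_\Lambda(Y_u=1). \tag{3.3}
$$

Let $K_u$ be the event that $(u,-1)$ has mark $1$ and that each of the six triangles in (3.2) contains exactly two ones. Changing this mark to $0$ produces $G_u$ and multiplies the weight by $(1-\lambda)\beta$. So for $e=(3j,0)$ with $j\ge3$,
$$
\pi_\Lambda(G_u\cap G_{u+e})\ge(1-\lambda)^2\beta^2\,\pi_\Lambda(K_u\cap K_{u+e}). \tag{3.4}
$$

Suppose that $u$ and $u+e$ are regular, and that the segment between them avoids the support of the outer contour. Then both see the same honeycomb, since the honeycomb is constant along the exterior boundary of each inner contour. For two of the three sites $u'\in\{u,u+e_1,u+2e_1\}$, the event $K_{u'}\cap K_{u'+e}$ then occurs. At the third site, $Y_{u'}=0$.

By Lemma 4, this situation has probability at least $1-2\eta(p)-o(1)$, on average over $u\in\Lambda$, as $L\to\infty$ with $e$ fixed.

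Assume that the invariant measure is Gibbsian, and let $f$ be the indicator of $G_0$. Averaging (3.3) and (3.4) over $u$ and using Proposition 1 gives
$$
\pi(f)\le\beta\big(\tfrac23+\eta(p)\big),\qquad\pi(ff_e)\ge\beta^2(1-\lambda)^2\,\tfrac23\,(1-2\eta(p)).
$$
These bounds hold for all $e=(3j,0)$ with $j\ge3$. Since $\frac23>(\frac23)^2$, they contradict (2.2) when $p$ is small. $\diamondsuit$

### III.2: Coexisting phases under biased noise

In this section we prove Theorem 2. Exchanging zeros and ones exchanges $p$ and $q$, so we may assume $q<p$. Hats refer to the model with parameters $(q,p)$. Its measures $\hat\mu^0$ and $\hat\mu^1$ are the spin flips of $\mu^1$ and $\mu^0$. In particular,
$$
\tau_0=\tau(\hat\mu^1|\hat\mu^0). \tag{3.5}
$$

We use the combinatorial core of Toom's stability theorem in the following form [To], [Ga]; see also [SST].

*There is an absolute constant $K$ such that, whenever the maximal trajectory vanishes at $v$, there is a finite set $\Gamma_v\ni v$, connected in the maximum norm of $\mathbb Z^3$, in which at least $|\Gamma_v|/K$ sites carry the mark $0$.*

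The version without marks $1$ suffices, since replacing such marks by $*$ only lowers the trajectory.

**Lemma 5:** *Let the marks be independent, each equal to $0$ with probability at most $\varepsilon_0$. Let $S\subset\mathbb Z^3$ be finite, with at most $2j+1$ points in any ball of radius $j$, for all $j\ge0$. If $\varepsilon_0$ is small, the maximal trajectory vanishes on $S$ with probability at most $100^{-|S|}$.*

**Proof:** Go through the sets $\Gamma_v$, $v\in S$, in order of decreasing size. Keep a set if it is disjoint from those already kept. Let the kept sets have roots $v_i$ and sizes $n_i$. Every point of $S$ lies within distance $2n_i-2$ of some $v_i$, so $\sum_in_i\ge|S|/4$.

There are at most $C^n$ connected sets of size $n$ with a given root. Each contains at least $n/K$ marks $0$ with probability at most $2^n\varepsilon_0^{n/K}$. By independence on disjoint sets, the probability in question is at most
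$$
\varepsilon_0^{|S|/(8K)}\Big(1+\sum_{n\ge1}(2C)^n\varepsilon_0^{n/(2K)}\Big)^{|S|}.\qquad\diamondsuit
$$

**Corollary:** *For $p,q\le\varepsilon_0$ we have $\tau_0>0$ and*
$$
a_s-\int a_s(\sigma,0)\,\hat\mu^1(d\sigma)\longrightarrow0\qquad(s\to\infty). \tag{3.6}
$$

**Proof:** Under $\mu^1$, the probability that at least half of the spins in $R_{k,1}$ vanish is at most $2^k100^{-k/2}=5^{-k}$. Lemma 5 applied to the flipped model gives $\mu^0(\sigma_0=1)\le1/100$. So if $D_{R_{k,1}}(\rho,\mu^0)\le k/100$, the same event has $\rho$-probability at least $24/25$. Now $\tau_0>0$ follows from the entropy inequality
$$
\rho(A)\log\frac1{\mu(A)}\le H_\Lambda(\rho|\mu)+\log2, \tag{3.7}
$$
valid for every event $A$ that depends on the spins in $\Lambda$.

For (3.6), let $Z$ be the maximal trajectory with hatted marks up to time $-s$ and ordinary marks afterwards. Then $Z_{-s}$ has law $\hat\mu^1$. Compare $Z$ with the process started from all ones at time $-s$, using the same marks.

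Every disagreement after time $-s$ has a parent that is a disagreement, and $Z=0$ at every disagreement. So a disagreement at the origin at time $0$ requires $Z$ to vanish along one of $3^s$ backward paths. By Lemma 5, this has probability at most $(3/100)^s$. $\diamondsuit$

The bias enters through an inequality from reliability theory; compare [Gr, Theorem 2.38].

**Lemma 6:** *If $q<p$, there is $\chi>1$ such that $\hat\mu^0(A)\le\mu^0(A)^\chi$ for every local increasing event $A$.*

**Proof:** Encode each mark by two independent bits. The mark is $1$ if the first bit is one. Otherwise it is $*$ or $0$, according as the second bit is one or zero. This encoding is increasing.

The two bits are one with probabilities $p$ and $\frac{1-p-q}{1-p}$. In the hatted model, these probabilities are $q$ and $\frac{1-p-q}{1-q}$, and both are strictly smaller. Choose $\chi>1$ such that each hatted probability is at most the $\chi$-th power of the unhatted one.

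For $x\ge y\ge0$ and $0\le t\le1$, convexity of the $\chi$-th power gives
$$
t^\chi x^\chi+(1-t^\chi)y^\chi\le(tx+(1-t)y)^\chi .
$$
Induction on the number of bits now yields $\hat P(B)\le P(B)^\chi$ for every increasing event $B$ of finitely many bits. Apply this to the event that the process started from all zeros at time $-N$ lies in $A$ at time $0$, and let $N\to\infty$. $\diamondsuit$

**Proof of Theorem 2:** We first show that
$$
\tau_*\le\tau_1\qquad\text{and}\qquad\chi\,\tau_*\le\tau_0. \tag{3.8}
$$

Let $(\nu,\mu)$ be either $(\mu^1,\mu^0)$ or $(\hat\mu^1,\hat\mu^0)$. In both cases, the $\nu$-expectation of the summand in (2.5) tends to zero as $s\to\infty$. This follows from invariance in the first case and from (3.6) in the second.

Fix $w$, $\eta$ and $\theta\in(0,1)$. Choose $s$ such that $\nu(F)\le\theta\eta k/2$ for all $k$. The function $F$ depends only on the spins in $R'=R_{k+s,w+s}$, and changing one spin changes it by at most $(s+1)^2$. Suppose that $k\ge s$ and
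$$
D_{R'}(\rho,\nu)\le\frac{\theta\eta}{4(s+1)^2}\,(k+s).
$$
Then $\rho(F)\le\theta\eta k$, so $\rho(A)\ge1-\theta$ by Markov's inequality. From (3.7) we conclude that
$$
\inf_k\ -\frac1k\log\mu(A)\le\frac{\tau(\nu|\mu)}{1-\theta}.
$$
For the first pair, this gives $\tau_*\le\tau_1$. For the second pair, Lemma 6 and (3.5) give $\chi\tau_*\le\tau_0$. This proves (3.8).

Now suppose that some homogeneous invariant measure has summable variations. By Proposition 3, the costs $\tau_0$ and $\tau_1$ are finite, and
$$
\tau_0+\tau_1\le2\tau_*\le\tau_1+\tau_0/\chi .
$$
Since $\chi>1$, this forces $\tau_0=0$, contrary to the Corollary. $\diamondsuit$

**Remark:** The two restrictions in Theorem 2 have different origins. For $p=q$ the two costs agree by symmetry, so no contradiction of this kind can arise. Summable variations are needed because the width of the gap in Proposition 3 is not controlled in terms of $w$. To work with (1.1) alone, one would like to create a gap of bounded width between arbitrarily wide bands at little extra cost. We have not proved that this is possible.

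## References

[BG] C. H. Bennett, G. Grinstein, Role of irreversibility in stabilizing complex and nonergodic behavior in locally interacting discrete systems, Phys. Rev. Lett. **55**, 657–660 (1985)

[DLR] P. Dai Pra, P.-Y. Louis, S. Roelly, Stationary measures and phase transition for a class of probabilistic cellular automata, ESAIM Probab. Stat. **6**, 89–104 (2002)

[Do] R. L. Dobrushin, The problem of uniqueness of a Gibbsian random field and the problem of phase transitions, Funct. Anal. Appl. **2**, 302–312 (1968)

[EFS] A. C. D. van Enter, R. Fernández, A. D. Sokal, Regularity properties and pathologies of position-space renormalization-group transformations, J. Stat. Phys. **72**, 879–1167 (1993)

[FT] R. Fernández, A. Toom, Non-Gibbsianness of the invariant measures of non-reversible cellular automata with totally asymmetric noise, Astérisque **287**, 71–87 (2003)

[FV] S. Friedli, Y. Velenik, Statistical Mechanics of Lattice Systems, Cambridge University Press (2017)

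[Ga] P. Gács, A new version of Toom's proof, Technical report, Boston University (1995)

[Gr] G. Grimmett, Percolation, 2nd edition, Springer (1999)

[K] C. Külske, (Non-) Gibbsianness and phase transitions in random lattice spin models, Markov Process. Related Fields **5**, 357–383 (1999)

[Ko] O. K. Kozlov, Gibbs description of a system of random variables, Probl. Inform. Transmission **10**, 258–265 (1974)

[Kü] H. Künsch, Non reversible stationary measures for infinite interacting particle systems, Z. Wahrsch. Verw. Gebiete **66**, 407–424 (1984)

[LMS] J. L. Lebowitz, C. Maes, E. R. Speer, Statistical mechanics of probabilistic cellular automata, J. Stat. Phys. **59**, 117–170 (1990)

[Ma] D. Makowiec, Phys. Rev. E **55**, 6582 (1997), and Phys. Rev. E **60**, 3787 (1999)

[MV] C. Maes, K. Vande Velde, The (non-)Gibbsian nature of states invariant under stochastic transformations, Physica A **206**, 587–603 (1994)

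[SST] J. M. Swart, R. Szabó, C. Toninelli, Peierls bounds from Toom contours, arXiv:2202.10999

[To] A. L. Toom, Stable and attractive trajectories in multicomponent systems, in: Multicomponent Random Systems, Dekker, 549–575 (1980)
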